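\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\newcommand{\opt}[1]{\Pi_{OPT}(#1)}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\cart}{\mathbin{\square}}

\begin{document}
\title{Optimal Pebbling in Grids\\ and in Graphs with Given Minimum Degree}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A {\it pebbling move} replaces two pebbles on a vertex by one pebble on an
adjacent vertex. The {\it optimal pebbling number} $\opt G$ is the least size of
a distribution from which any one vertex can be reached. Gy\H ori, Katona and
Papp conjectured that for the $m\times n$ grid it is $\frac27mn+O(m+n)$.

Call an edge {\it rich} if both its ends can hold two pebbles at the same time.
We prove that every solvable distribution on the grid with $q$ rich edges has at
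least $\frac27mn-O(m+n+q)$ pebbles. The conjectured optimum has no rich edges,
so $2/7$ is the exact optimal density among such distributions. The full
conjecture remains open. We also show that a distribution without rich edges,
solvable or not, reaches at most $15/4$ vertices per pebble, which is sharp.
Finally, we construct connected $n$-vertex graphs of minimum degree at least $k$
and arbitrarily large diameter with $\opt G\ge(3-O(k^{-1/2}))\frac n{k+1}$. The
previous constant was $8/3$.
\end{abstract}

\section{Introduction}

A {\it distribution} $D$ on a graph $G$ places $D(v)$ pebbles on each vertex
$v$; its size is $|D|$. A {\it pebbling move} removes two pebbles from a vertex
and places one on a neighbor. A vertex is {\it $t$-reachable} if some sequence
of moves leaves $t$ pebbles on it, and {\it reachable} if it is 1-reachable. The
distribution is {\it solvable} if all vertices are reachable. The least size of
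a solvable distribution is the {\it optimal pebbling number} $\opt G$,
introduced by Pachter, Snevily and Voxman~\cite{psv}.

Lower bounds are the difficult part of the subject. The standard tool is the
weight argument, which values a pebble at distance $i$ from the target at
$2^{-i}$. It gives the right order of magnitude for hypercubes, as
L.~Pachter~\cite{pachter} recently showed, but it ignores rounding. Bunde,
Chambers, Cranston, Milans and West~\cite{bunde} developed smoothing and
collapsing arguments that are exact for paths, cycles and ladders.

The next case is the grid $P_m\cart P_n$, and there the answer is unknown.
Disproving a conjecture of Xue and Yerger~\cite{xy}, Gy\H ori, Katona and
Papp~\cite{gkp1} found a solvable distribution with $\frac27mn+O(m+n)$ pebbles
and conjectured that its density is optimal. The weight argument gives density
$1/9$. They raised this to $2/13$~\cite{gkp2}, and Petr, Portier and
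Stolarczyk~\cite{pps} raised it to $5092/28593\approx0.178$.

Our main result is a lower bound with the conjectured constant. An edge is
{\it rich} under $D$ if some sequence of moves leaves at least two pebbles on
each of its ends. We prove that if $D$ is solvable on $P_m\cart P_n$ and has $q$
rich edges, then
\[
|D|\ge \tfrac27mn-O(m+n+q),
\]
with an absolute implied constant. The distribution of~\cite{gkp1} has no rich
edges, so it is asymptotically optimal among all distributions with $o(mn)$ rich
edges. This class allows irregular mixtures of piles with up to five pebbles,
long chains of single pebbles, and vertices reached only by combining many piles.

We do not prove the whole conjecture. Our argument does not control
distributions with a positive density of rich edges, such as those made of piles
of size 8. It shows that any counterexample must be of that kind.

The proof studies the set of 2-reachable vertices, as~\cite{pps} does, but uses
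no weights. We build this set one vertex at a time and track its perimeter, an
idea borrowed from the classical argument for two-neighbor bootstrap percolation
(see~\cite{bollobas}). Perimeter alone does not bound area. The additional fact
is that the two pebbles arriving at a vertex come from disjoint sets of original
pebbles, and this lets us pay for each unit square that gets filled in. The
result is a bound of $15/4$ reachable vertices per pebble, which is sharp. To
reach $7/2$ we then use solvability, through the shape of the boundary.

We also return to the extremal problem of~\cite{bunde}: how large can
$\opt G(k+1)/n$ be when $G$ is connected, with $n$ vertices and minimum degree
$k$? That paper gives Czygrinow's upper bound 4 and examples approaching $2.4$.
Czygrinow, Hurlbert, Katona and Papp~\cite{chkp} showed that 4 is approached in
diameter two. For larger diameter they proved the upper bound $15/4$ and gave
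examples approaching $8/3$. We arrange their building blocks differently and
approach $3$.

Section~\ref{pairs} collects the local facts we need, Section~\ref{perim} proves
the perimeter inequality, and Section~\ref{grids} applies it to grids.
Section~\ref{degree}, on minimum degree, is independent of these.

\section{Pairs and Rich Edges}\label{pairs}

Until Section~\ref{degree}, the graph is $\ZZ^2$ or a rectangle $P_m\cart P_n$
inside it, and $D$ has finitely many pebbles. A {\it cell} is the set of four
vertices of a unit square. Let $S$ be the set of 2-reachable vertices, and let
$Z$ be the set of occupied vertices outside $S$. Every reachable vertex lies in
$Z$, lies in $S$, or has a neighbor in $S$.

We regard the original pebbles as distinguishable. A {\it pair at $v$} is
defined recursively to consist of two contributions that use disjoint sets of
original pebbles. Each contribution is an original pebble on $v$ or a pair at a
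neighbor of $v$; such a neighbor {\it supplies} $v$. The pairs occurring in this
recursion are the {\it subpairs}, and the {\it size} of a pair is the number of
original pebbles it uses. Two pairs are {\it independent} if they use no common
pebble. Tracing moves backward shows that $v\in S$ if and only if there is a
pair at $v$, and that an edge is rich if and only if its ends have independent
pairs.

We sort the vertices of $S$ into five types. A {\it pile} has at least four
pebbles. A {\it petal} is any other vertex adjacent to a pile. Among the
remaining vertices, a {\it double} has two or three pebbles, a {\it single} has
one, and a {\it merge} has none. Piles, petals and doubles are {\it early};
singles and merges are {\it late}.

Order $S$ by listing the piles, then the petals, then the doubles, and then the
late vertices in nondecreasing order of the size of a smallest pair. Fix a
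smallest pair at each late vertex $z$. Every proper subpair of it lies at a
vertex earlier than $z$. Write $k(z)$ for the number of neighbors of $z$ that
are earlier than $z$.

A vertex is {\it wild} if it is within distance 10 of a rich edge or of the
boundary of the rectangle, and {\it tame} otherwise. Let $\omega$ be the number
of wild vertices.

\begin{lemma}\label{local}
The following statements hold at tame vertices.
\begin{enumerate}
\item[(a)] A vertex with two independent pairs is a pile.
\item[(b)] Each petal is unoccupied and belongs to only one pile. Every edge
joining two early vertices joins a pile to one of its petals.
\item[(c)] Let $y$ be a pile. A pair at a vertex other than $y$ uses either none
of the pebbles on $y$ or all but at most one of them. The latter holds for every
pair at distance 1 or 2 from $y$, so no two such pairs are independent.
\item[(d)] If two opposite vertices of a cell have independent pairs, then the
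other two vertices are unoccupied, and neither holds a subpair of those pairs.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) If one of the two pairs had a supplier, then the edge to that supplier would
be rich. Hence both consist of original pebbles.

(b) A pebble on a petal and two pebbles from its pile form a pair at the petal,
leaving a pair at the pile. So petals are unoccupied. Each early vertex has a
pair made only from its own pebbles or, for a petal, from those of any chosen
adjacent pile. A second pile next to a petal, or any other edge between early
vertices, would therefore give a rich edge.

(c) A pair at a petal of $y$ cannot leave two pebbles on $y$ unused. A pair away
from $y$ that uses a pebble on $y$ has a subpair at a petal of $y$. This proves
the first claim. A pair at distance 2 that used no pebble on $y$ would be
independent of a pair at an adjacent petal. Finally, $2(D(y)-1)>D(y)$.

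(d) Let the pairs be at $u$ and $u'$, and let $w$ be another vertex of the cell.
A subpair at $w$ of one pair would be independent of the other pair, making an
edge rich. In particular, neither pair uses a pebble on $w$. Such a pebble and
the pair at $u$ would then form a pair at $w$, making $wu'$ rich.
\end{proof}

By (a), every pair at a merge has two distinct suppliers. Every pair at a single
has at least one supplier.

The arguments in the next two sections move bounded amounts of charge, with
boundedly many payments for each vertex or cell. The justification of a payment
uses Lemma~\ref{local} only within distance 5 of the vertex or cell concerned
(for a wall in Section~\ref{grids}, within distance 5 of its ends). We therefore
argue as though all vertices were tame. The payments that this leaves
unjustified total $O(\omega)$.

\section{The Perimeter of the 2-Reachable Set}\label{perim}

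For a finite set $A\subseteq\ZZ^2$, let $e(A)$ and $f(A)$ count the edges and
the cells contained in $A$. A {\it boundary edge} has exactly one end in $A$,
and there are $b(A)=4|A|-2e(A)$ of them. Put
\[
\Phi(A)=\tfrac32b(A)+f(A)=6|A|-3e(A)+f(A).
\]
A {\it corner} of $A$ is a cell with exactly three vertices in $A$. The
neighbors in the cell of the missing vertex are the {\it arms}, and the
remaining vertex is the {\it apex}. A {\it pile cell} is a cell containing a
pile, and a {\it pile corner} is a pile cell that is a corner. Its apex is the
pile and its arms are petals.

From now on, $A$ consists of $S$ and all vertices outside $S$ whose eight
surrounding vertices lie in $S$.

\begin{lemma}[{\rm Perimeter Lemma}]\label{perimeter}
If $A$ has $p$ pile corners and $c$ other corners, then
\[
\Phi(A)\le\tfrac72\sum_{v\in S}D(v)+p+\tfrac12c+O(\omega).
\]
\end{lemma}
\begin{proof}
Add the vertices of $S$ in order. Then add those of $A-S$, treating each as a
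merge with $k=4$; we will use no pairs at merges with $k=4$. Adding a vertex
with $k$ earlier neighbors raises $\Phi$ by $6-3k$, plus 1 for each cell that it
completes. Each pebble provides $7/2$ to pay for this.

We allow two kinds of loans against cells. First, each pile borrows 1 against
each of its four cells. Second, when the addition of a late vertex turns a cell
into a corner with that vertex as an arm, the vertex may borrow $1/2$ against
the cell. We call this a {\it claim}. A cell carries at most one claim, and a
pile cell carries none. Our rules will ensure that no vertex claims two corners
with the same missing vertex. A loan must be repaid when its cell is completed,
so the loans outstanding at the end total at most $p+c/2$. It suffices to show
that everything else can be paid.

By Lemma~\ref{local}(b), adding the early vertices completes no cell. A pile and
its petals cost 18, which is covered by the pebbles and the four loans. After
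paying $6-3k$, the other vertices have the following funds:
\[
\text{double: at least }1,\qquad
\text{single: }3(k-1)+\tfrac12,\qquad
\text{merge: }3(k-2).
\]
These are nonnegative. It remains to pay 1 for each completed cell and to repay
its loan.

\medskip\noindent{\it Active cells.}
A cell completed by a merge $z$ is {\it active} in either of two situations:
\begin{enumerate}
\item[(i)] $k(z)=2$;
\item[(ii)] $k(z)=3$, and $z$ completes both this cell and a different cell that
is a pile cell.
\end{enumerate}
Its arms and apex are those it has just before $z$ is added.

The arms of an active cell have independent pairs. In (i), they are the two
suppliers of $z$. In (ii), let $y$ be the pile. The earlier neighbors of $z$ are
two petals of $y$ and a vertex $u$, and the arms are $u$ and one of these
petals. By Lemma~\ref{local}(c), the suppliers of $z$ are $u$ and a petal, and
the pair at $u$ uses no pebble on $y$. Thus it is independent of a pair at
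either petal made from pebbles on $y$. Fix these independent pairs.

By parts (c) and (d) of Lemma~\ref{local}, an active cell is not a pile cell,
and its apex is a merge that supplies neither arm. If an arm $u$ is not a petal,
then its pair is a subpair of the smallest pair at $z$. Hence the suppliers of
$u$ are earlier than $z$ and differ from the apex. Also, the neighbor of $z$
opposite the other arm is not earlier than $z$.

\medskip\noindent{\it Step 1: Cells that are not active.}
These are paid for by the vertex $z$ that completes them. A pile cell costs 2
including its loan, and any other cell costs at most $3/2$.

Suppose that $z$ is a single. If $k\le3$, then it completes at most $k-1$ cells
and keeps at least $k-\frac12$. If $k=4$, then it pays at most 8, which it can
afford.

If $z$ is a merge with $k\ge3$ that completes no pile cell, then it completes at
most $2(k-2)$ cells, and its funds suffice.

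Suppose that $z$ is a merge that completes a pile cell. Each of the two petals
in that cell lies in one other cell containing $z$, its {\it side cell}. If
$k=3$, then $z$ pays 2 for the pile cell and reserves $1/2$ for each petal, to
be spent on its side cell. If $k=4$, then $z$ pays for every cell it completes
and reserves $1/2$ for each petal whose side cell it does not complete. We check
that its funds of 6 suffice. With one pile cell, that cell costs 2 and each of
the other three costs at most 1 apart from claims. Only the two neighbors of $z$
outside the pile cell can have made claims on these cells, at most one each.
With two pile cells, they are opposite by Lemma~\ref{local}(b) and cost 4. All
neighbors of $z$ are then petals, so there are no claims, and each of the other
two cells costs at most 1.

\medskip\noindent{\it Step 2: The cost 1 of an active cell.}
Let $z$ complete the cell. Each arm $u$ provides $1/2$.

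Suppose that $u$ is a petal of $y$. The cell does not contain $y$, so it
contains a vertex diagonally adjacent to $y$. That vertex is $z$ or the apex. It
is thus a merge that completes a pile cell, and in Step 1 it reserved $1/2$ for
$u$ to spend here.

Otherwise, let $s$ be the neighbor of $u$ opposite the apex. If $s$ is earlier
than $z$, then adding $z$ creates a corner with apex $u$ and arms $z$ and $s$,
and $z$ makes a claim on it. The claims made by $z$ for its two arms have
different missing vertices.

If $s$ is not earlier than $z$, then $u$ has at most one possible supplier, so
it is a double or a single. It pays from its own funds. For a double, $z$ is the
second or third of its neighbors in the order, so it pays at most twice. For a
single, $z$ is its third neighbor, and its first two neighbors lie in a common
cell with it. So a single pays in this way at most once.

\medskip\noindent{\it Step 3: Claims on active cells.}
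The claims introduced in this step will be on cells that are not active. So
consider a claim from Step 2 whose cell is later completed by $z$ and is active.
Let $v$ be the merge that made the claim. Choose coordinates with $v=(0,0)$,
$z=(0,1)$, and apex $(-1,0)$. In the pair fixed for this cell, $v$ is supplied
by $(0,-1)$ and by $t=(1,0)$.

The merge $v$ itself completed an active cell having $(-1,0)$ as an arm. If it
did so as in (ii), then $(0,-1)$ and $t$ would be petals of one pile, contrary
to Lemma~\ref{local}(c). Hence $k(v)=2$, its earlier neighbors are $(-1,0)$ and
$(0,-1)$, and $t$ is later than $v$. By Lemma~\ref{local}(d), applied to
$(0,-1)$ and $t$, neither $v$ nor $(1,-1)$ supplies $t$. The vertex $(1,1)$ is
not earlier than $z$. Thus the only supplier of $t$ is $(2,0)$. It follows that
$t$ is a single and that $(2,0)$ is earlier than $z$. We ask $t$ to repay the
claim.

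Each earlier neighbor of $t$ causes at most one such request, since $z$ is the
last neighbor of $v$. Also $k(t)\le3$. If $k(t)\ge2$, then $t$ has kept
$k(t)-\frac12\ge\frac12(k(t)+1)$, which covers all requests and a payment in
Step 2. If $k(t)=1$, then $t$ has $1/2$ and receives one request. This suffices
unless $t$ also pays in Step 2.

Suppose that it does. The first neighbor of $t$ is $v$, and the second is
$(1,1)$ or $(1,-1)$. Since $(1,1)$ is not earlier than $(2,0)$, the second is
$(1,-1)$. The cell $\{v,t,(0,-1),(1,-1)\}$ therefore becomes a corner when $t$
is added, with apex $v$, and it is completed by $(1,-1)$. It is not active,
since at that time its arm $t$ has no possible supplier other than the apex. Let
$t$ make a claim on this cell. This is the only claim made by $t$, it was
allowed for in Step 1, and it provides the missing $1/2$.
\end{proof}

\section{Optimal Pebbling Number of Grids}\label{grids}

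We now compare $\Phi(A)$ with the number of reachable vertices. A cell is
{\it convex} if it has one vertex in $A$. If it has two, then it is
{\it straight} or {\it diagonal} according as they are adjacent or not. A vertex
outside $A$ is {\it doubly covered} if it has exactly two neighbors in $A$ and
they are opposite.

Define the {\it surplus} of a pile corner to be $-1/4$, that of any other corner
or of a convex cell to be $1/4$, and that of a diagonal cell to be $1/2$. A
doubly covered vertex has surplus 1, and a vertex of $Z$ has surplus $5/2$. Let
$\Sigma$ be the total surplus.

\begin{lemma}\label{count}
The number of reachable vertices is at most $\frac72|D|-\Sigma+O(\omega)$.
\end{lemma}
\begin{proof}
Divide $\Phi(A)$ among the cells, giving 1 to each cell contained in $A$ and
$3/4$ to each of the two cells at a boundary edge. A diagonal cell gets 3.
Convex cells, straight cells and corners get $3/2$.

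Each cell now pays $1/4$ to each of its vertices in $A$. It pays $1/2$ to each
of its other vertices that has exactly one neighbor in $A$ within the cell. A
diagonal cell also pays 1 to each of its vertices outside $A$ that has four
neighbors in $A$.

Every vertex of $A$ receives 1. A vertex outside $A$ with one, two or three
neighbors in $A$ receives at least 1, and a doubly covered vertex receives 2. A
vertex outside $A$ with four neighbors in $A$ lies in a diagonal cell, by the
definition of $A$, so it also receives at least 1.

A convex cell keeps $1/4$, a straight cell keeps 0, a corner keeps $3/4$, and a
diagonal cell keeps at least $1/2$. Subtracting the terms $p+c/2$ of the
Perimeter Lemma leaves each cell at least its surplus. Finally, each vertex of
$Z$ has one pebble, worth $7/2$, that the Perimeter Lemma did not use.
\end{proof}

Two distributions will show that our bounds are sharp. In $D_1$ there are four
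pebbles on each vertex $(4i,4j)$. In $D_2$, the distribution of~\cite{gkp1},
there are four pebbles on each vertex $(2i+7j,2i)$. We use their restrictions to
rectangles.

Call a vertex a {\it contact} if it is at distance 2 from two piles. In either
distribution, induction on size shows that every pair is of one of three kinds.
It consists of two pebbles on a pile, or it is at a petal and uses all four
pebbles of its pile, or it is at a contact and uses all eight pebbles of its two
piles. No two contacts are adjacent, and a petal adjacent to a contact belongs
to one of the two piles of that contact. Hence there are no rich edges. Away
from the boundary, $D_1$ reaches all vertices except those of the form
$(4i+2,4j+2)$, and $D_2$ reaches all vertices.

\begin{theorem}\label{cover}
A finite distribution $D$ on $\ZZ^2$ with $q$ rich edges reaches at most
$\frac{15}4|D|+O(q)$ vertices. The constant $15/4$ is best possible, even when
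$q=0$.
\end{theorem}
\begin{proof}
Only pile corners have negative surplus, and there are at most $|D|$ of them.
Apply Lemma~\ref{count} with $\omega=O(q)$. The distribution $D_1$ reaches 15
vertices for every four pebbles, apart from boundary effects.
\end{proof}

Since $15/4>7/2$, counting reachable vertices per pebble cannot by itself prove
the conjecture of~\cite{gkp1}. We must use the fact that no vertex is left out.

\begin{lemma}[{\rm Wall Lemma}]\label{wall}
If $D$ is solvable on $P_m\cart P_n$, then $\Sigma\ge-O(\omega)$.
\end{lemma}
\begin{proof}
A straight cell contains two parallel boundary edges. Linking boundary edges
through straight cells partitions them into maximal rows, which we call
{\it walls}. A wall has two {\it ends}, the cells beyond its first and last
edges. Let each convex cell, diagonal cell and corner divide its surplus equally
among its boundary edges. An end then gives its wall $-1/8$ if it is a pile
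corner, and $1/8$ otherwise. Call a wall {\it bad} if both ends are pile
corners, and {\it good} if neither is. We must find $1/4$ for each bad wall.

Choose coordinates so that the piles at the ends of a bad wall are $(0,0)$ and
$(L,0)$, with $(x,0)\in A$ and $(x,1)\notin A$ for $0<x<L$. The vertices $(0,1)$
and $(L,1)$ are petals, and $L\ge4$ by Lemma~\ref{local}(b). We use the first
case that applies.

\smallskip
{\it Case 1: $(x,2)\in A\cup Z$ for some $x$ with $2\le x\le L-2$.}
If $(x,2)\in Z$, take $1/4$ from it. Otherwise $(x,1)$ is doubly covered, and we
take $1/4$ from $(x,1)$.

\smallskip
{\it Case 2: $(1,2)\in A$, or symmetrically $(L-1,2)\in A$.}
Consider the boundary edge from $(1,2)$ to $(1,1)$. The cell on its right is
convex. The cell on its left is diagonal or is a corner with apex $(0,2)$, which
is not a pile by Lemma~\ref{local}(b). This edge alone is a good wall, and we
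take its surplus.

\smallskip
In the remaining cases, $(x,2)\notin A$ for $0<x<L$. For $2\le x\le L-2$, the
vertex $(x,2)$ is reachable and is not in $Z$, so $(x,3)\in A$. Let $W$ be the
wall containing the edges from $(x,3)$ to $(x,2)$ for these $x$.

\smallskip
{\it Case 3: All edges of $W$ lie in columns $1,\dots,L-1$.}
An end of $W$ could be a pile corner only if there were a pile at $(0,3)$ or
$(L,3)$, which Lemma~\ref{local}(b) forbids. Hence $W$ is good, and we take its
surplus.

\smallskip
{\it Case 4: $W$ has an edge in column $0$, or symmetrically in column $L$.}
Now $(0,3)\in A$ and $(0,2)\notin A$. If $(-1,2)\notin A$, then $(0,2)$ is
doubly covered, and we take $1/4$ from it. Otherwise, consider the boundary edge
from $(0,1)$ to $(0,2)$. The cell on its right is convex. The cell on its left
is diagonal or is a corner with apex $(-1,1)$, which is not a pile. We take the
surplus of this good wall.

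\smallskip
It remains to check that no surplus is overspent. A vertex of $Z$ serves at most
four bad walls, one in each direction. A doubly covered vertex is used from the
side of one of its two neighbors in $A$. From a given side it is used at most
once in Case 1 or at most twice in Case 4. It is not used in both ways, since
Case 1 requires both diagonal neighbors on that side to lie in $A$ and Case 4
requires one of them not to. Thus it pays at most 1.

Within each of Cases 2, 3 and 4, the good wall determines the bad wall that uses
it. Extend an edge of the good wall one step past its end outside $A$. The
vertex obtained is outside $A$ in Case 3 and inside $A$ in Cases 2 and 4, so no
wall used in Case 3 is used in another case. If an edge were used in both Case 2
and Case 4, then its end outside $A$ would be adjacent to petals of two
different piles. That end would be 2-reachable, a contradiction.
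\end{proof}

\begin{theorem}\label{main}
If $D$ is a solvable distribution on $P_m\cart P_n$ with $q$ rich edges, then
$|D|\ge\frac27mn-O(m+n+q)$. The least size of a solvable distribution with no
rich edges is $\frac27mn+O(m+n)$.
\end{theorem}
\begin{proof}
{\it Lower Bound.} We have $\omega=O(m+n+q)$. Lemmas~\ref{count} and~\ref{wall}
give $mn\le\frac72|D|+O(\omega)$.

{\it Upper Bound.} Restrict $D_2$ to the rectangle, and add one pebble at each of
the $O(m+n)$ vertices that are not reachable. These vertices have no 2-reachable
neighbor, so the added pebbles create no new pairs and no rich edges.
\end{proof}

Both ends of a rich edge are 3-reachable, and the grid has maximum degree 4.
This gives a form of the result that involves only reachability.

\begin{corollary}
There are absolute constants $c,C>0$ such that every solvable distribution on
$P_m\cart P_n$ with at most $(\frac27-\varepsilon)mn$ pebbles, where
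$\varepsilon>0$, has at least $c\varepsilon mn-C(m+n)$ vertices that are
3-reachable and have a 3-reachable neighbor.
\end{corollary}

The error term $O(q)$ in Theorem~\ref{main} is all that separates it from the
conjecture. We know of no distribution for which the error term is needed in
either theorem.

\begin{question}
Does every finite distribution $D$ on $\ZZ^2$ reach at most $\frac{15}4|D|$
vertices?
\end{question}

\section{Bounds in Terms of Minimum Degree}\label{degree}

Let $B_m$ be the complement of $K_m\cart K_m$. It has $m^2$ vertices, is regular
of degree $(m-1)^2$, and has an independent set of size $m$. Czygrinow,
Hurlbert, Katona and Papp~\cite{chkp} showed that $\opt{B_m}=4$ for $m\ge4$.
They also showed that a path of copies of $B_m$, suitably joined, needs $8/3$
pebbles per copy. We show that a caterpillar of copies needs 3.

We use two standard facts, both discussed in~\cite{bunde}. When sets of vertices
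are collapsed to single vertices, a sequence of moves projects to one that
leaves at least as many pebbles on each set. Also, by the No-Cycle Lemma, a
vertex can be reached without moving pebbles both ways along any edge.

\begin{theorem}
For $k\ge16$ and $\ell\ge1$, there is a connected graph $G$ with minimum degree
at least $k$ and diameter at least $\ell$ whose order $n$ satisfies
\[
\opt G\ge\frac{3n}{(\lceil\sqrt k\,\rceil+1)^2}
=\bigl(3-O(k^{-1/2})\bigr)\frac n{k+1}.
\]
\end{theorem}
\begin{proof}
Let $m=\lceil\sqrt k\,\rceil+1$. Take $\ell$ {\it spine} copies of $B_m$, and in
each choose five pairwise nonadjacent vertices as {\it ports}. Join each of
three ports by an edge to its own new {\it leaf} copy of $B_m$. Use the other two
ports to join consecutive spine copies by single edges, each port being used at
most once. The resulting graph $G$ has $n=4\ell m^2$ vertices. We show that a
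solvable distribution $D$ has at least $12\ell$ pebbles.

Collapse each leaf copy to a vertex. In each spine copy, collapse all vertices
other than the ports in use to a {\it center}. We obtain a tree in which
consecutive centers are joined by paths of length 3 and each center has three
{\it legs} of length 2. Keep the name $D$ for the collapsed distribution. For an
edge $xy$, let $M(x,y)$ be the largest number of pebbles that can be delivered
to $y$ from the side of $x$. Thus
\[
M(x,y)=\Bigl\lfloor\tfrac12\Bigl(D(x)+\sum_{w\in N(x)-\{y\}}M(w,x)\Bigr)\Bigr\rfloor .
\]
For a center $c$, put $R=D(c)+\sum_{w\in N(c)}M(w,c)$.

\medskip\noindent{\it Legs.}
Let $c,p,z$ be a leg, and write $a=D(z)$, $d=D(p)$, and
$s=M(p,c)=\lfloor(d+\lfloor a/2\rfloor)/2\rfloor$. The leaf copy is solved by
its own pebbles together with those that can enter it, so $a+M(p,z)\ge4$. Since
$M(p,z)\le d/2+(R-s)/4$, this gives
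\begin{equation}\label{leg}
4a+2d-s\ge16-R.
\end{equation}
Let $t=a+d-s$, so that $t\ge\frac34a+\frac12d$. Checking the few pairs $(a,d)$
with $t\le2$, we find that the left side of~\eqref{leg} is at most $0$, $4$, $9$
when $t$ is $0$, $1$, $2$, respectively. Hence $t\ge3$ when $R\le6$, $t\ge2$
when $R\le11$, and $t\ge1$ when $R\le15$.

Let $t_1,t_2,t_3$ be the values for the three legs at $c$, and put
$h=\frac12(R+t_1+t_2+t_3-12)$. If $R\le3$, then~\eqref{leg} gives $a+d\ge4$ on
each leg. Since $R$ is at least the sum of the three values of $s$, we get
$h\ge0$. With the bounds on $t$, we conclude that always $h\ge0$ and
$h\ge(R-8)/4$, and that
\begin{equation}\label{h}
h\ge\tfrac12,\ 1,\ \tfrac32,\ 2\qquad\text{when}\qquad
R\ge4,\ 8,\ 9,\ 13,\ \text{respectively.}
\end{equation}

\medskip\noindent{\it The spine.}
Let $c,p,p',c'$ be the path between consecutive centers, which have values $R,h$
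and $R',h'$. Write $d=D(p)$, $d'=D(p')$, $s=M(p,c)$, $s'=M(p',c')$, and
$g=s+s'-d-d'$. The recurrence for $M$ yields
\[
8s+s'\le4d+2d'+R',\qquad 8s'+s\le4d'+2d+R.
\]
Adding these gives $R+R'\ge9g+3(d+d')$. We claim that $g\le h+h'$. We may assume
that $g\ge1$ and $R\le R'$.

If $g=1$, then~\eqref{h} suffices unless $R\le3$ and $R'\le7$. In that case
$d=d'=0$, so $s$ or $s'$ equals 1. This forces $R'\ge8$ or $R\ge8$, a
contradiction. If $g=2$, then $R+R'\ge18$. Either $R'\ge13$, or $R'\ge9$ and
$R\ge6$, and again~\eqref{h} suffices. If $g\ge3$, then
$h+h'\ge(9g-16)/4>g-\frac12$, which suffices because $2(h+h')$ is an integer.

\medskip
Finally, write each $D(c)$ as $R-\sum_wM(w,c)$ and sum over the tree:
\[
|D|=\sum_{\text{centers}}(12+2h)-\sum_{\text{spine paths}}g .
\]
Each center lies on at most two spine paths, so $|D|\ge12\ell=3n/m^2$.
\end{proof}

\begin{question}
Is $\opt G\le3n/(k+1)$ for every connected $n$-vertex graph $G$ with minimum
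degree $k$ and diameter at least 3?
\end{question}

\end{document}
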